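\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{mathpazo}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tTheta}{\widetilde{\Theta}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\polylog}{polylog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}{Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

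\title{Interlocked Flats and the Pass Complexity of Continual Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In continual learning, $k$ classification tasks are presented one after another. The learner must finish with one classifier, stored in its memory, that has error at most $\eps$ on each of them. Chen, Papadimitriou and Peng (FOCS 2022) proved that with one pass over the tasks the memory must grow linearly in $k/\eps$, and that $c$ passes reduce this factor to $(k/\eps)^{2/c}$. Their multi-pass lower bound covers only proper learners. We show that for unrestricted learners the correct exponent is $1/c$. For every class of Littlestone dimension $\ell$ on $b$-bit points, we give a simple $c$-pass learner that uses $\tO(\ell b\,(k/\eps)^{1/c})$ bits. We then prove that $\Omega(\ell b\,(k/\eps)^{1/c}/c^5)$ bits can be necessary when $\eps\le k^{1-c}$, and that for general $k$ and $\eps$ this bound holds with $k/\ell$ in place of $k$. It follows that making the memory overhead polylogarithmic takes $\Theta(\log(k/\eps)/\log\log(k/\eps))$ passes.

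When error is averaged over the tasks, our bounds meet at $\tTheta(\ell b\,\eps^{-1/c})$. They also determine the cost of two-party distributed PAC learning with $2c$ messages, for classes of a given VC dimension.

The lower bounds adapt the edifices that Chakrabarti and Wirth built for streaming set cover. We give each of two players a tree of nested subspaces, and interlock the two trees along a hidden flag that defines the target classifier.
\end{abstract}

\section{Introduction}

A system that is trained on one task after another tends to lose what it learned from the earlier ones. Preventing this is the goal of \emph{continual}, or \emph{lifelong}, learning~\cite{TM95,PKPKW19}. Memory is one of the main constraints, since a learner that could keep all its training data would have nothing to forget. Chen, Papadimitriou and Peng~\cite{CPP22} turned this constraint into a question about space complexity in the PAC model. This paper concerns the multi-pass version of their question.

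Fix a domain $\cX$ with $|\cX|\le 2^b$ and a class $\cH$ of functions $\cX\to\{0,1\}$, of VC dimension $d$. An instance is a sequence of \emph{tasks} $\cD_1,\ldots,\cD_k$. These are distributions on labelled examples, all consistent with one unknown $h^*\in\cH$. In each \emph{pass}, the learner visits the tasks in order and draws as many examples as it likes from each. After $c$ passes, its memory must describe a classifier that has error at most $\eps$ on every task. The classifier is not told which task a test point comes from. The learner is \emph{proper} if the classifier must belong to $\cH$; unless we say otherwise, it need not.

Three bounds are proved in~\cite{CPP22}. One pass can require $\Omega(db\,k/\eps)$ bits. With $c$ passes, a boosting algorithm needs only $db\,(k/\eps)^{2/c}$ bits, up to factors polynomial in $c$ and $\log(k/\eps)$. Finally, proper learners gain little from extra passes: they can need about $db\,k/(c^3\eps)$ bits.

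These bounds leave open how much a general learner gains from each pass. The upper bound gives no saving at $c=2$, while the lower bounds do not exclude that two passes remove the dependence on $k/\eps$ altogether. We determine this dependence for every $c$.

\subsection{Our Results and Techniques}

Let $\ell$ be the Littlestone dimension of $\cH$, that is, its optimal online mistake bound. It satisfies $d\le\ell\le d(b+1)$. The notations $\tO$ and $\tTheta$ hide factors polynomial in $c$ and in $\log(kd\ell/\eps)$. Our first result halves the exponent in the upper bound.

\begin{result}[Formalised as Theorems~\ref{thm:ub} and~\ref{thm:ub-vc}]\label{res:ub}
Every class has a $c$-pass continual learner that uses $\tO(\min\{\ell,kd\}\cdot b\,(k/\eps)^{1/c})$ bits of memory.
\end{result}

The learner takes no majority vote. It runs one online algorithm across all passes and replays a sample of the examples whose labels are not yet secure. The sampling rate rises geometrically from pass to pass. The final classifier is decoded from the whole history of the online algorithm, using the order in which the tasks were visited.

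Our main result shows that the new exponent cannot be improved.

\begin{result}[Main result, formalised as Theorem~\ref{thm:lb}]\label{res:lb}
For $\ell\ge5c^2$ and $b$ at least a sufficiently large multiple of $c\log(k\ell/\eps)$, there is a class of Littlestone and VC dimension at most $\ell$ for which every $c$-pass continual learner needs
\[
 \Omega\!\left(\frac{\ell b\,(k/\eps)^{1/c}}{c^5\,\min\{k,\ell\}^{1/c}}\right)
\]
bits. The factor $\min\{k,\ell\}^{1/c}$ can be dropped when $\eps\le k^{1-c}$.
\end{result}

Thus the two results agree, up to the factors hidden by $\tO$, if $\eps\le k^{1-c}$ or if one of $k$ and $\ell$ is polylogarithmic. For $c=1$ we recover the bound of~\cite{CPP22}. We know of no earlier bound in this model that makes the memory of an improper learner grow with $k/\eps$ when $c\ge2$.

The proof starts from the key idea of Chakrabarti and Wirth~\cite{CW16}. They generalised the lines of an affine plane to an \emph{edifice}: a tree of nested algebraic varieties in which a leaf barely meets any variety off its own path. A pointer is encoded as the difference of two nested varieties, so a multi-pass algorithm is forced to jump pointers down the tree. We use these differences as the regions of a classifier, with labels alternating down a hidden path. Small intersections then ensure that many decoy paths fit the same simple classifier.

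Two further ingredients give the factors $b$ and $\ell$. First, we use two edifices, one for each label, which occupy alternate levels. A pointer is now an \emph{incidence} between varieties held by different players, and it remains hidden even after a small constant fraction of their descriptions is communicated. Second, we use many copies of the construction and stop each hidden path at a random depth. All the hybrid distributions in our argument then occur in one instance, and a single information bound applies to all of them.

If error is averaged over the tasks, our bounds agree in all parameters.

\begin{result}[Formalised as Theorems~\ref{thm:ub-avg}--\ref{thm:comm}]\label{res:avg}
For every $k\ge2$, and for $\ell$ and $b$ large enough as above, the worst-case memory needed to achieve average error $\eps$ in $c$ passes is $\tTheta(\ell b\,\eps^{-1/c})$. For two-party distributed learning of classes of VC dimension $d$ with $2c$ messages, the worst-case communication is $\tTheta(db\,\eps^{-1/c})$.
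\end{result}

\subsection{Related Work}

The closest work is that of Chen, Papadimitriou and Peng~\cite{CPP22}. We take from it the model, and the observation that an improper classifier is constrained by the length of its description. Their one-pass lower bound uses lines in a finite plane, and our warm-up in Section~\ref{sec:warm} is a variant of it. Their bound for proper learners uses pointer chasing, but it depends on reading the pointers off the output hypothesis. Knoblauch, Husain and Diethe~\cite{KHD20} gave an earlier argument that optimal continual learning needs substantial memory.

Distributed PAC learning was introduced by Balcan, Blum, Fine and Mansour~\cite{BBFM12} and by Daum\'e, Phillips, Saha and Venkatasubramanian~\cite{DPSV12}. Their boosting protocols use $O(\log(1/\eps))$ rounds. Balcan et al.\ also simulate online learners, with a number of rounds governed by the mistake bound. Kane, Livni, Moran and Yehudayoff~\cite{KLMY19} used round elimination to prove lower bounds for learning half-planes, in a two-party model where any input example can be sent at unit cost. Our bounds count bits, and we need the exact exponent for each number of messages.

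Edifices were introduced for semi-streaming set cover~\cite{CW16}; see Assadi and Sundaresan~\cite{AS26} for recent progress on that problem. Our communication argument follows the pattern of round elimination~\cite{NW93,MNSW98} and uses conditional information as in Bar-Yossef, Jayram, Kumar and Sivakumar~\cite{BJKS04}. Hiding a pointer behind a well-mixing relation is familiar from lifting theorems~\cite{GPW17}. The mistake bound for our hard class is the nested-difference algorithm of Helmbold, Sloan and Warmuth~\cite{HSW90}.

On the algorithmic side, we use Littlestone's online learner~\cite{Lit88}, the compression argument of Littlestone and Warmuth~\cite{LW86}, and Angluin's test of a hypothesis on fresh examples~\cite{Ang88}. Repeatedly sampling the items that remain unresolved is also a standard device~\cite{Cla95,LMSV11}.

\section{A Simple Multi-Pass Learner}\label{sec:ub}

\paragraph{Model of computation.}
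A learner with $S$ bits of memory has at most $2^S$ states. During a visit to a task it draws examples one at a time, and after each it updates its state by an arbitrary randomised rule. It knows the current pass and task. Its output is a fixed function of its final state. We charge for storage only, and not for computation. We write $\err_u(f)=\Pr_{(x,y)\sim\cD_u}[f(x)\ne y]$, and $\log$ denotes the logarithm to base~$2$.

We use Littlestone's characterisation of $\ell$~\cite{Lit88}. It is the least integer for which one can assign a classifier $f_L$ to every finite list $L$ of examples so that the following holds. If $L$ is consistent with some $h\in\cH$, and each entry of $L$ is misclassified by the classifier assigned to the entries before it, then $|L|\le\ell$. We have $d\le\ell\le\log|\cH|$, and $\log|\cH|\le d(b+1)$ by the Sauer--Shelah lemma. We assume that $d\ge1$ and $0<\eps\le1$.

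\subsection{Algorithm and Analysis}

The learner will hold a classifier $f_{j,u}$ at the end of its visit to task $u$ in pass $j$. None of these need be good on all the tasks. We first explain how to combine them.

\begin{definition}
An example $(x,y)$ is \emph{anchored} at $u$ if $f_{j,u}(x)=y$ for every pass $j$. It is \emph{cleared} for $u$ in pass $j$ if $f_{j,v}(x)=y$ for every $v\ge u$. Let $A_{j,u}$ be the set of examples that are not cleared for $u$ in any of the passes $1,\ldots,j$. In particular, $A_{0,u}$ contains every example. Put $W_j=\sum_u\cD_u(A_{j,u})$.
\end{definition}

\begin{lemma}\label{lem:decode}
The classifiers $f_{j,u}$ determine a classifier $F$ such that, for every task $u$,
\[
 \err_u(F)\le\cD_u(A_{c,u})+\sum_{j=1}^c\err_u(f_{j,u}).
\]
\end{lemma}
\begin{proof}
Given $x$, call a pair $(u,y)$ \emph{valid} if $(x,y)$ is anchored at $u$ and is cleared for $u$ in some pass. Suppose that $(u,y)$ and $(u',y')$ are both valid, with $u\le u'$. Let $j$ be a pass in which $(x,y)$ is cleared for $u$. Then $f_{j,u'}(x)=y$. Since $(x,y')$ is anchored at $u'$, we also have $f_{j,u'}(x)=y'$. So all valid pairs have the same label.

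Let $F(x)$ be this label, or $0$ if there is no valid pair. If $F$ misclassifies an example $(x,y)$ from $\cD_u$, then $(u,y)$ is not valid. The example therefore lies in $A_{c,u}$ or is not anchored at $u$.
\end{proof}

Algorithm~\ref{alg:main} makes both terms small. For a sufficiently large absolute constant $C$, put
\[
 \rho=\Big(\frac{\eps}{2k}\Big)^{1/c},\quad B_j=k\rho^j,\quad
 \Lambda=\ln\frac{2ck\ell}{\eps},\quad \sigma=C\ell\Lambda,\quad
 n=\Big\lceil\frac{2\sigma}{\eps}\Big\rceil,\quad m=\Big\lceil\frac{Cc\Lambda}{\eps}\Big\rceil.
\]
Since $B_j\ge\eps/2$ for $j\le c$, we have $\sigma/(nB_j)\le1$. Also, $n\ge2\ell$.

\begin{algorithm}[ht]
\caption{Progressive replay in $c$ passes}\label{alg:main}
\begin{algorithmic}[1]
\State $L\gets$ the empty list
\For{$j=1$ \textbf{to} $c$}
  \State $Q\gets\varnothing$ \Comment{the replay buffer}
  \For{$u=1$ \textbf{to} $k$}
    \State draw $n$ \emph{candidates} from $\cD_u$, one at a time; add each one that
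    \Statex \hspace{4.5em} lies in $A_{j-1,u}$ to $Q$, independently with probability $\sigma/(nB_j)$
    \Repeat
      \While{$f_L$ misclassifies some example in $Q$}
        \State append that example to $L$, with stamp $(j,u)$
      \EndWhile
      \State test $f_L$ on $m$ fresh examples from $\cD_u$
      \State append the first misclassified one, if any, to $L$, with stamp $(j,u)$
    \Until{the test finds no mistake} \Comment{now $f_{j,u}:=f_L$}
  \EndFor
\EndFor
\State \textbf{output} the classifier $F$ of Lemma~\ref{lem:decode}
\end{algorithmic}
\end{algorithm}

Every entry of $L$ is a mistake of the online learner, so $|L|\le\ell$ throughout. The stamped list determines every $f_{j,u}$ produced so far. Hence it determines the sets $A_{j-1,u}$ and, at the end, $F$. The next lemma shows that each pass shrinks our bound on the uncleared mass by the factor $\rho$.

\begin{lemma}\label{lem:progress}
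Condition on any history of the passes before pass $j$, and put $N=k(n+(\ell+1)m)$. Then $\Pr[W_j>B_j]\le(Nk+1)^\ell e^{-\sigma/2}$.
\end{lemma}
\begin{proof}
Each visit makes at most $\ell+1$ tests. We may therefore imagine that all the examples for the pass are drawn in advance, into an array of length $N$. Define a \emph{pattern} to be a sequence of at most $\ell$ pairs, each consisting of a position in the array and a task. There are at most $(Nk+1)^\ell$ patterns. One of them records the entries appended to $L$ in this pass and their stamps.

Fix a pattern, and condition on the examples at its positions. Appending these examples to $L$ as the pattern prescribes gives classifiers $g_1,\ldots,g_k$, where $g_v$ uses the new entries whose task is at most $v$. Put
\[
 E_u=\{(x,y)\in A_{j-1,u}:\ g_v(x)\ne y\text{ for some }v\ge u\}.
\]
Each task has at least $n-\ell\ge n/2$ candidates outside the pattern. These remain independent. Each one from task $u$ lies in $E_u$ and enters $Q$ with probability $\sigma\cD_u(E_u)/(nB_j)$. So if $\sum_u\cD_u(E_u)>B_j$, the probability that this happens to none of them is at most $e^{-\sigma/2}$.

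For the true pattern, $g_v=f_{j,v}$ and $E_u=A_{j,u}$. Moreover, no candidate from task $u$ that enters $Q$ lies in $E_u$, because each $f_{j,v}$ is correct on the whole buffer at the end of its visit. A union bound over patterns completes the proof.
\end{proof}

\begin{theorem}\label{thm:ub}
Every class of Littlestone dimension $\ell$ has a $c$-pass learner that uses
\[
 O\big(\ell b\,(k/\eps)^{1/c}\log(2ck\ell/\eps)\big)
\]
bits and, with probability at least $0.99$, has error at most $\eps$ on every task.
\end{theorem}
\begin{proof}
We have $W_0=B_0=k$ and $\ln(Nk+1)=O(\Lambda+\ln C)$. For large $C$, Lemma~\ref{lem:progress} thus shows that $W_j\le B_j$ for all $j$, except with probability $1/300$.

There are at most $ck+\ell$ tests in all. A classifier with error above $\eps/(2c)$ survives a test with probability at most $e^{-m\eps/(2c)}$. So, except with probability $1/300$, we have $\err_u(f_{j,u})\le\eps/(2c)$ for all $j$ and $u$. Lemma~\ref{lem:decode} now gives $\err_u(F)\le B_c+\eps/2=\eps$.

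If $W_{j-1}\le B_{j-1}$, the expected size of $Q$ in pass $j$ is at most $\sigma/\rho$. We abort if $|Q|$ ever exceeds $2\sigma/\rho$. By a Chernoff bound, this adds at most $ce^{-\sigma/3}\le1/300$ to the failure probability. The buffer then takes $O(\sigma b/\rho)$ bits, which dominates the space for $L$ and the counters.
\end{proof}

\subsection{A Variant for Few Tasks}

When $k$ is small, we can afford to store every $f_{j,u}$ explicitly. This replaces the Littlestone dimension with the VC dimension.

\begin{theorem}\label{thm:ub-vc}
Every class of VC dimension $d$ has a $c$-pass learner that uses $\tO(kdb\,(k/\eps)^{1/c})$ bits and, with probability at least $0.99$, has error at most $\eps$ on every task.
\end{theorem}
\begin{proof}
Keep $\rho$ and $B_j$, and put $\sigma=Ckd\ln(2ck/\eps)$. In visit $(j,u)$, draw a Poisson number of candidates, with mean $\sigma/B_j$, and buffer those in $A_{j-1,u}$. Then scan $\cH$ in a fixed order. Let $f_{j,u}$ be the first member that is correct on $Q$ and on $\lceil(2c/\eps)\ln(300ck|\cH|)\rceil$ fresh examples. The scan stops at $h^*$ at the latest. Except with probability $1/300$, we have $\err_u(f_{j,u})\le\eps/(2c)$ in every visit.

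It remains to show that $W_j\le B_j$, assuming $B_j<W_{j-1}\le B_{j-1}$. Let $\nu$ be the distribution that gives mass $\cD_u(x,y)/W_{j-1}$ to each triple $(u,x,y)$ with $(x,y)\in A_{j-1,u}$. Put $\theta=B_j/(kW_{j-1})\ge\rho/k$. The buffered examples, tagged with their tasks, are a Poisson number of independent draws from $\nu$, with mean
\[
 \sigma W_{j-1}/B_j=Cd\ln(2ck/\eps)/\theta.
\]
For each $v$, the sets $\{(u,x,y):u\le v,\ h(x)\ne y\}$, for $h\in\cH$, form a system of VC dimension at most $d$. The $\eps$-net theorem~\cite{BEHW89} says that $O((d\log(2/\theta)+\log(1/\delta))/\theta)$ independent draws hit every set of measure at least $\theta$ in such a system, with probability $1-\delta$. For large $C$, this and a Chernoff bound show that the buffer hits all these sets, except with probability $1/(300ck)$. The buffer misses the set for $h=f_{j,v}$, which therefore has measure below $\theta$. Summing over $v$ gives $W_j\le k\theta W_{j-1}=B_j$.

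As before, we abort if the buffer exceeds $2\sigma/\rho$, and also if a visit calls for more than $4\sigma/\eps$ candidates. This adds at most $1/300$ to the failure probability. The $ck$ stored hypotheses take $O(ckdb)$ bits. Lemma~\ref{lem:decode} finishes the proof.
\end{proof}

\section{The Basic Lower Bound}\label{sec:lb}

We now prove the main result. The hard instances give all positive examples to one player and all negative examples to another. The bound holds even if the learner sees a task's entire distribution during a visit, and is charged only for the memory that it carries between visits.

\subsection{Warm Up: One-Pass Learners}\label{sec:warm}

Work in three-dimensional projective space over a large finite field $\FF_q$. Alice draws $s$ random lines and samples many points from each, with label~$1$. Bob receives a random plane through one of these lines and samples many points from it, with label~$0$. Suppose that $q$ is much larger than the number of samples. Then none of Bob's points is likely to be on the chosen line, and no point from Alice's other lines is likely to be in the plane. So the labels agree with a simple rule: $1$ outside the plane, $0$ inside it, and $1$ again on the chosen line.

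Present Alice's tasks first. A good classifier has a short description and is $0$ on most of Bob's points, so it is $0$ on most of the plane. It is then mostly $0$ on almost every line in the plane. To be correct on the chosen line, the learner must have narrowed that line down to a tiny fraction of the possibilities. It did not know which line would be chosen, so it must have kept $\Omega(\log q)$ bits about each of the $s$ lines.

For more passes we need a longer chain of nested sets. In the reduction of~\cite{CW16}, the player who holds a pointer knows the variety that it points to. If two players both knew such a variety, they could match it up by a short hash, and we would lose the factor $\log q$. We therefore let each player know only every second member of the chain.

\subsection{Pointer Jumping on Interlocked Edifices}

Fix positive integers $c,s,r$ and a prime power $q$. Put $\VV=\FF_q^{2c+2}$. For $1\le t\le2c+1$, a \emph{level-$t$ flat} is a linear subspace of $\VV$ of dimension $2c+3-t$. Odd levels belong to Alice and even levels to Bob.

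\begin{definition}
An \emph{edifice} is an ordered rooted tree whose vertices carry flats. A vertex with a flat of level $t\le2c-1$ has $s$ children, each carrying a level-$(t+2)$ flat contained in it. Vertices of levels $2c$ and $2c+1$ are leaves. In a \emph{random edifice}, the flats at the children of each vertex are chosen uniformly and independently.
\end{definition}

Alice's random edifice has $\VV$ at its root, and has $s^c$ leaves. Bob's has a uniformly random level-$2$ flat at its root, and has $s^{c-1}$ leaves. A sequence of indices $\bi=(i_3,\ldots,i_{2c+1})\in[s]^{2c-1}$ selects a root-to-leaf path in each. Let $Y_1$ and $Y_2$ be the flats at the roots. For $t\ge3$, let $Y_t$ be the flat at child number $i_t$ of the vertex selected for $Y_{t-2}$.

\begin{definition}
For $2\le\tau\le2c+1$, let $\mu_{\bi,\tau}$ be the law of two independent random edifices, one for each player, conditioned on
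\[
 Y_1\supset Y_2\supset\cdots\supset Y_\tau.
\]
We say that they are \emph{interlocked to depth $\tau$}. We call this chain their \emph{flag}, and its vertices \emph{planted}.
\end{definition}

These laws are invariant under $\mathrm{GL}(\VV)$, which acts transitively on the chains with any given sequence of dimensions. This gives the following properties.
\begin{enumerate}[label=(F\arabic*),itemsep=1pt,leftmargin=*]
\item\label{f:flag} The flag is uniformly random. Given the flag, the unplanted vertices are generated from their parents independently, as in a random edifice.
\item\label{f:marginal} Alice's edifice, taken alone, is a random edifice, whatever $\bi$ and $\tau$ are.
\item\label{f:step} The law $\mu_{\bi,\tau+1}$ is $\mu_{\bi,\tau}$ conditioned on $Y_{\tau+1}\subset Y_\tau$. The probability of this event does not depend on $\bi$.
\end{enumerate}

\paragraph{The game.}
There are $r$ copies of the construction, indexed by $e\in[r]$. One uniformly random index $i_3$ is shared by all copies. All other indices are uniform and independent. The depths $\tau^e$ are independent of each other and of the indices. Each equals $2c+1$ with probability $3/4$, and is otherwise uniform in $\{2,\ldots,2c\}$. Given the indices and depths, the copies are independent, and copy $e$ has law $\mu_{\bi^e,\tau^e}$.

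Each player sees only his or her own $r$ edifices, and may use private coins. The players alternate in sending messages $M_1,\ldots,M_{2c}$ of $S$ bits each, with Alice first. Thus $M_t$ is sent by the owner of level $t$. The transcript determines a function
\[
 F:[r]\times(\VV\setminus\{0\})\to\{0,1\}.
\]
For a flat $Y$, let $F_e(Y)$ be the average of $F(e,x)$ over the nonzero $x\in Y$. The players would like $F$ to be $1$ on Alice's selected leaf and $0$ on Bob's. We say that copy $e$ is \emph{lost} if
\[
 \tau^e=2c+1\qquad\text{and}\qquad F_e(Y^e_{2c+1})\le F_e(Y^e_{2c})+\tfrac14.
\]

\begin{theorem}\label{thm:game}
Suppose that $q\ge(800c)^8$ and $S\le sr\log q/(40000c^2)$. Then, for every protocol, at least $r/2$ copies are lost with probability at least $0.48$.
\end{theorem}

We prove this in Section~\ref{sec:game}, after showing how it applies to learning.

\subsection{Reduction to Continual Learning via Edifices}

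We define a class $\cH_{c,r,q}$ on the domain $[r]\times(\VV\setminus\{0\})$. A member is specified by a flag $Y^e_1\supset\cdots\supset Y^e_{\tau^e}$ for each $e\in[r]$. It gives $(e,x)$ the label $t\bmod2$, where $t\le\tau^e$ is the largest level with $x\in Y^e_t$.

\begin{lemma}\label{lem:dim}
The class $\cH_{c,r,q}$ has Littlestone dimension at most $5c^2r$.
\end{lemma}
\begin{proof}
We handle each copy separately. Maintain subspaces $Z_t$, starting from $Z_1=\VV$ and $Z_t=\{0\}$ for $t\ge2$. We will keep $Z_t\subseteq Y_t$, where $Y_t$ is taken to be $\{0\}$ beyond the depth of the flag. Given $x$, find the largest $t$ with $x\in Z_t$ and predict $t\bmod2$. If this is a mistake, then $x\in Y_{t+1}\setminus Z_{t+1}$, and we replace $Z_{t+1}$ by its span with $x$. Each mistake raises a dimension. So the number of mistakes is at most $2+3+\cdots+(2c+1)\le5c^2$.
\end{proof}

The players turn their edifices into examples as follows. Put $n_0=\lceil32(2cS+\ln(400r))\rceil$. For each leaf of each copy $e$, its owner privately draws $n_0$ independent, uniformly random nonzero vectors $x$ from its flat. Each gives a point $(e,x)$, which Alice labels $1$ and Bob labels $0$.

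\begin{theorem}\label{thm:reduction}
Assume the conditions of Theorem~\ref{thm:game}, and that $q\ge200rs^cn_0$. For every protocol, even one whose messages depend on these examples, both of the following hold with probability at least $0.46$.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item All the examples are consistent with one member of $\cH_{c,r,q}$.
\item For at least $r/2$ copies, the error rates of $F$ on the examples of the two selected leaves add up to at least $1/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
We compare the examples with the member of $\cH_{c,r,q}$ given by the true flags. Consider a vector $x$ drawn at some leaf. Let $t$ be the level of the deepest planted vertex on the path from the root to that leaf. Then $x\in Y_t$, and $x$ has been given the label $t\bmod2$. This label is correct if $t$ is the depth of the copy. Otherwise it is correct unless $x\in Y_{t+1}$. By~\ref{f:flag}, given the flag, $x$ is uniform in $Y_t\setminus\{0\}$. So it lies in $Y_{t+1}$ with probability less than $1/q$. There are at most $2rs^cn_0$ examples, so (i) fails with probability at most $0.01$.

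There are at most $2^{2cS}$ possible outputs $F$, and $2r$ selected leaves. By Hoeffding's inequality, except with probability $4r\,2^{2cS}e^{-n_0/32}\le0.01$, the following holds for all of these outputs and leaves: the average of $F$ on the leaf's examples is within $1/8$ of its average on the leaf's flat. For a lost copy, the two error rates then add up to at least
\[
 \big(1-F_e(Y^e_{2c+1})-\tfrac18\big)+\big(F_e(Y^e_{2c})-\tfrac18\big)\ge\tfrac12.
\]
Finally, drawing the examples is a use of private coins, so Theorem~\ref{thm:game} applies.
\end{proof}

\subsection{Hardness of the Game}\label{sec:game}

We need one geometric fact, a standard form of expander mixing for points and lines. Expectations and norms of functions are taken with respect to uniform distributions.

\begin{lemma}\label{lem:mix}
Let $U$ be a finite-dimensional vector space over $\FF_q$, of dimension at least $3$.
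\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Let $\phi$ be a real function on $U\setminus\{0\}$, and let $W$ be a random two-dimensional subspace. The average of $\phi$ on $W\setminus\{0\}$ has mean $\E\phi$ and variance at most $\Var(\phi)/q$.
\item Let $f$ be a real function on the hyperplanes of $U$, and $g$ a real function on its subspaces of codimension two. If $(H,W)$ is a uniformly random such pair with $W\subset H$, then
\[
 \big|\E f(H)g(W)-\E f\cdot\E g\big|\le\|f\|_2\,\|g\|_2/\sqrt q.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), first average $\phi$ over scalar multiples, which does not increase its variance. We may then regard $\phi$ as a function on projective points, and assume that $\E\phi=0$. A random projective line has $q+1$ points, and two distinct random points on it form a uniformly random pair $(P,P')$ of distinct points. The mean square of the average on the line is therefore
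\[
 \frac{\E\phi^2}{q+1}+\frac{q}{q+1}\,\E\phi(P)\phi(P').
\]
The second term is at most $0$, because $\sum_{P\ne P'}\phi(P)\phi(P')=-\sum_P\phi(P)^2$.

For (b), hyperplanes and codimension-two subspaces are the projective points and lines of the dual space. By (a), the average of $f$ over the hyperplanes containing a random $W$ has mean $\E f$ and variance at most $\|f\|_2^2/q$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

Fix a protocol, and regard each player's coins as part of that player's input. Let $\Sigma$ consist of the depths, the indices and the flags of all copies. For $1\le t\le2c-1$, define, in bits,
\[
 I^e_t=I\big(Y^e_{t+2}\,;\,M_1,\ldots,M_t\ \big|\ \Sigma,\ \tau^e=t+1\big).
\]
When $\tau^e=t+1$, the flat $Y^e_{t+2}$ is the first selected flat that is not planted. It is just one of $s$ interchangeable siblings, so little information about it can be sent.

\begin{lemma}\label{lem:info}
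We have $\sum_{e=1}^r\sum_{t=1}^{2c-1}I^e_t\le24c^2S/s$.
\end{lemma}
\begin{proof}
Consider first the copies with $3\le\tau^e\le2c$. Obtain $\Sigma'$ from $\Sigma$ by deleting, in every copy, the indices $i^e_t$ with $t>\max\{\tau^e,3\}$. Given $\Sigma'$, the deleted indices are uniform and independent of both inputs. Fix a value of $\Sigma'$. For each copy under consideration, let $C^e_1,\ldots,C^e_s$ be the flats at the children of the vertex selected for $Y^e_{\tau^e-1}$. None of these is planted, so by~\ref{f:flag} they are independent over all siblings and all such copies. Their mutual informations with the transcript therefore add up to at most $2cS$. The flat $Y^e_{\tau^e+1}$ is the sibling picked by a deleted index. Averaging over these indices and over $\Sigma'$ gives
\begin{equation}\label{eq:deep}
 \sum_e\sum_{t=2}^{2c-1}\Pr[\tau^e=t+1]\,I^e_t\le2cS/s.
\end{equation}

Now consider the copies of depth $2$, for which the relevant index $i_3$ is shared. Let $T_j$ consist of the subtrees at child number $j$ of Alice's root, in all copies. By~\ref{f:marginal}, the variables $T_1,\ldots,T_s,i_3$ are independent. Given $\Sigma$, the flats $Y^e_3$ of the copies of depth $2$ are independent, and they are determined by $T_{i_3}$. Hence
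\begin{equation}\label{eq:shallow}
 \sum_e\Pr[\tau^e=2]\,I^e_1\le I(T_{i_3};M_1\mid\Sigma)\le I(T_{i_3},\Sigma\,;M_1\mid i_3)=I(T_{i_3};M_1\mid i_3)\le S/s.
\end{equation}
The equality holds because the subtrees $T_j$ with $j\ne i_3$ contain no planted vertices. Thus, given $i_3$ and $T_{i_3}$, Alice's input is independent of $\Sigma$.

Each depth has probability at least $1/(8c)$. Adding \eqref{eq:deep} and \eqref{eq:shallow} proves the lemma.
\end{proof}

Next, fix a copy $e$ and drop it from the notation. Write $\Pr_\tau$ for probability conditioned on this copy having depth $\tau$. Let $\Gamma$ consist of all the indices, together with the depths and flags of the other copies. For $1\le t\le2c$, define the \emph{view}
\[
 V_t=(\Gamma,\ Y_1,\ldots,Y_t,\ M_1,\ldots,M_t).
\]
A \emph{shortlist at time $t$} is a set $\mathcal{B}$, chosen as a function of $V_t$, that contains at most a $q^{-1/2}$ fraction of the level-$(t+1)$ flats inside $Y_t$. Put
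\[
 \eta_t=\max_{\mathcal{B}}\ \Pr\nolimits_{t+1}[Y_{t+1}\in\mathcal{B}].
\]
Under $\Pr_2$, the flat $Y_2$ is uniform and independent of $V_1$. So $\eta_1\le q^{-1/2}$. The following lemma advances by one message.

\begin{lemma}\label{lem:round}
If $\ln q\ge8$ and $1\le t\le2c-1$, then $\eta_{t+1}\le\eta_t+8I_t/\log q+2q^{-1/8}$.
\end{lemma}
\begin{proof}
We start under $\Pr_{t+1}$. Given $\Gamma$ and $Y_1,\ldots,Y_t$, the two players' inputs are independent, by~\ref{f:flag}. Fixing the messages restricts each input separately, so the inputs remain independent given $V_t$. The flat $Y_{t+1}$ is read from one input and $Y_{t+2}$ from the other. Let $f$ and $g$ be their conditional densities given $V_t$, relative to the uniform distributions on the hyperplanes and the codimension-two subspaces of $Y_t$. Truncate them by putting
\[
 f_0=f\cdot\mathbf{1}[f\le q^{1/2}],\qquad g_0=g\cdot\mathbf{1}[g\le q^{1/4}].
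\]
Below, $\E_V$ is an expectation over $V_t$ under $\Pr_{t+1}$.

\emph{Truncation loses little mass.} By Markov's inequality, the set $\{f>q^{1/2}\}$ is a shortlist. Therefore
\begin{equation}\label{eq:f}
 \E_V[1-\E f_0]\le\eta_t.
\end{equation}
Before the messages are sent, $Y_{t+2}$ is uniform. It is independent of $Y_{t+1}$ both before and after conditioning on them. Hence $\E_V\E[g\log g]=I_t$. The function $z\ln z-z+1$ is nonnegative, and is at least $(z/8)\ln q$ when $z>q^{1/4}$. Since $\E g=1$, this gives
\begin{equation}\label{eq:g}
 \E_V[1-\E g_0]\le8I_t/\log q.
\end{equation}

\emph{Planting the next flat.} By~\ref{f:step}, we obtain $\Pr_{t+2}$ from $\Pr_{t+1}$ by conditioning on $Y_{t+2}\subset Y_{t+1}$. The probability of this event is the fraction $\pi$ of pairs $(H,W)$ in $Y_t$ with $W\subset H$. Let $G$ be the event that $g(Y_{t+2})\le q^{1/4}$. With $(H,W)$ a uniformly random incident pair, we have
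\begin{align}
 \Pr\nolimits_{t+2}[G]&=\E_V\E[f(H)g_0(W)]\ \ge\ \E_V\E[f_0(H)g_0(W)]\notag\\
 &\ge\E_V[\E f_0\cdot\E g_0]-q^{-1/8}\notag\\
 &\ge1-\eta_t-8I_t/\log q-q^{-1/8}.\label{eq:good}
\end{align}
The second line is Lemma~\ref{lem:mix}(b), with $\|f_0\|_2\le q^{1/4}$ and $\|g_0\|_2\le q^{1/8}$. The third uses \eqref{eq:f}, \eqref{eq:g}, and the inequality $aa'\ge a+a'-1$ for $a,a'\in[0,1]$.

\emph{The next message does not help.} Let $\mathcal{B}$ be a shortlist at time $t+1$. Both $Y_{t+1}$ and $M_{t+1}$ are determined by $V_t$ and the input of the owner of level $t+1$. So the same is true of $\mathcal{B}$. Under $\Pr_{t+1}$, given $V_t$, that input is independent of $Y_{t+2}$. The members of $\mathcal{B}$ all lie inside $Y_{t+1}$, and they form at most a $\pi q^{-1/2}$ fraction of the codimension-two subspaces of $Y_t$. Therefore
\[
 \Pr\nolimits_{t+2}[G\text{ and }Y_{t+2}\in\mathcal{B}]
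 =\pi^{-1}\Pr\nolimits_{t+1}[G\text{ and }Y_{t+2}\in\mathcal{B}]
 \le\pi^{-1}\cdot q^{1/4}\cdot\pi q^{-1/2}=q^{-1/4}.
\]
Combining this with \eqref{eq:good} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Apply Lemma~\ref{lem:round} for $t=1,\ldots,2c-1$, average over the copies, and use Lemma~\ref{lem:info}. We obtain
\[
 \frac1r\sum_e\eta^e_{2c}\le4cq^{-1/8}+\frac{192c^2S}{sr\log q}\le0.01.
\]
For a given copy, the view $V_{2c}$ determines both $F$ and the three-dimensional space $Y_{2c}$. Consider the two-dimensional subspaces $W\subset Y_{2c}$ with $F_e(W)>F_e(Y_{2c})+1/4$. By Lemma~\ref{lem:mix}(a) and Chebyshev's inequality, their fraction is at most $4/q\le q^{-1/2}$. So they form a shortlist at time $2c$. Given that it has depth $2c+1$, the copy is therefore lost with probability at least $1-\eta^e_{2c}$.

The fraction $X$ of lost copies thus satisfies $\E X\ge0.75\cdot0.99>0.74$. Since $X\le1$, we have $\Pr[X\ge1/2]\ge2\E X-1\ge0.48$.
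\end{proof}

\subsection{Pass/Memory Tradeoff for Continual Learning}

It remains to choose the parameters and to divide the examples into tasks. For $c=1$, we interpret $\eps^{-1/(c-1)}$ as $\infty$.

\begin{theorem}[Main result]\label{thm:lb}
There is an absolute constant $C_0$ with the following property. Let $c\ge1$, $k\ge2$, $0<\eps\le0.01$, $\ell\ge5c^2$ and $b\ge C_0c\log(k\ell/\eps)$. There is a class of Littlestone dimension, and hence VC dimension, at most $\ell$, on a domain of size at most $2^b$, for which the following holds. Every $c$-pass learner that achieves error at most $\eps$ on all $k$ tasks, with probability at least $2/3$, uses
\[
 \Omega\!\left(\frac{\ell b}{c^5}\cdot
 \max\left\{\Big(\frac{k}{\ell\eps}\Big)^{1/c},\ \
 \min\Big\{\Big(\frac k\eps\Big)^{1/c},\ \Big(\frac1\eps\Big)^{1/(c-1)}\Big\}\right\}\right)
\]
bits of memory.
\end{theorem}
\begin{proof}
Put $r=\lfloor\ell/(5c^2)\rfloor$ and $q=2^{\lfloor b/(8c)\rfloor}$, and take the class $\cH_{c,r,q}$. Its domain has size at most $rq^{2c+2}\le2^b$. By Lemma~\ref{lem:dim}, its Littlestone dimension is at most $\ell$.

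We shall use two values of $s$, each with $1\le s^c\le k/\eps$. For each, suppose that a learner uses $S\le sr\log q/(40000c^2)$ bits. Then $n_0=O(sr\log q)$, so $200rs^cn_0=O((k\ell/\eps)^2\log q)$. Also $c\le\ell$. If $C_0$ is large enough, all the conditions of Theorem~\ref{thm:reduction} therefore hold.

Each player divides his or her leaves into groups. A group gives one task, the uniform distribution on the examples at its leaves. Alice's tasks come first, and tasks are repeated if necessary to make $k$ in all. The players simulate the learner, sending its state whenever control passes between them. Bob's last message is its final state. This is a protocol with $2c$ messages of $S$ bits. (If the simulation would not terminate on some inconsistent input, the player sends a default message.)

We show that the learner fails whenever conclusions (i) and (ii) of Theorem~\ref{thm:reduction} hold. This is a contradiction: by (i) the instance is legal, and $0.46>1/3$.

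\emph{First division.} Take $s=\lfloor(k/(17r\eps))^{1/c}\rfloor$, provided that this is at least $1$. Each player forms at most $\lfloor k/2\rfloor$ groups, of at most $w=\lceil rs^c/\lfloor k/2\rfloor\rceil$ leaves each. We have $w\le3/(17\eps)+1<1/(4\eps)$. By (ii), some leaf has error rate at least $1/4$. Its task then has error at least $1/(4w)>\eps$.

\emph{Second division.} Take
\[
 s=\Big\lfloor\min\Big\{\Big(\frac{k-1}{17\eps}\Big)^{1/c},\ \Big(\frac1{17\eps}\Big)^{1/(c-1)}\Big\}\Big\rfloor\ge1.
\]
Alice partitions $[s]$ into at most $k-1$ blocks, each of size at most $\lceil s/(k-1)\rceil$. The group for a block contains the leaves, in all copies, below the children of the root whose numbers are in that block. Bob puts all his leaves in one group. Every group has at most $rw$ leaves, where now
\[
 w=\Big\lceil\frac{s}{k-1}\Big\rceil s^{c-1}\le\frac{s^c}{k-1}+s^{c-1}\le\frac2{17\eps}.
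\]
Because $i_3$ is shared, all of Alice's selected leaves belong to one task. By (ii), the errors on this task and on Bob's add up to at least $(r/2)(1/2)/(rw)=1/(4w)$. One of them is at least $1/(8w)>\eps$.

For both values of $s$ we conclude that $S>sr\log q/(40000c^2)=\Omega(s\ell b/c^5)$. The two divisions give the two terms of the maximum. If the first division is unavailable, then its term is at most $17$, and the second division suffices.
\end{proof}

The maximum in Theorem~\ref{thm:lb} is always at least $(k/\eps)^{1/c}/\min\{k,\ell\}^{1/c}$. It equals $(k/\eps)^{1/c}$ when $\eps\le k^{1-c}$. This proves Result~\ref{res:lb}. The theorem also determines how many passes are needed to learn $k$ tasks in nearly the memory needed for one.

\begin{corollary}
The number of passes needed to learn every class of VC dimension $d$ in $db\cdot\polylog(k/\eps)$ bits is $\Theta(\log(k/\eps)/\log\log(k/\eps))$.
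\end{corollary}
\begin{proof}
The upper bound follows from the $(k/\eps)^{2/c}$ algorithm of~\cite{CPP22}. For the lower bound, we may assume that $c\le\log(k/\eps)$. Apply Theorem~\ref{thm:lb} with $\ell=5c^2$ and $b=\lceil C_0c\log(k\ell/\eps)\rceil$. Both are polylogarithmic in $k/\eps$, so $(k/\eps)^{1/c}$ must be too.
\end{proof}

\section{Extension to Average Error}

A natural relaxation tests the final classifier on a uniformly random task. The learner then needs only \emph{average error} $\frac1k\sum_u\err_u(F)\le\eps$. In this version the number of tasks almost disappears from the memory bound, and our results are tight throughout the range of Theorem~\ref{thm:lb}.

\subsection{Upper Bound}

\begin{theorem}\label{thm:ub-avg}
Every class of Littlestone dimension $\ell$ has a $c$-pass learner that achieves average error at most $\eps$, with probability at least $0.99$, using $O(\ell b\,\eps^{-1/c}\log(2ck\ell/\eps))$ bits.
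\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:main} with $\rho=(\eps/2)^{1/c}$. We still have $B_j\ge\eps/2$, so the analysis of Theorem~\ref{thm:ub} applies. It gives $W_c\le k\eps/2$, with a buffer of at most $2\sigma/\rho$ examples. Now average the bound of Lemma~\ref{lem:decode} over $u$.
\end{proof}

\subsection{Lower Bound}

\begin{theorem}\label{thm:lb-avg}
For the parameters and the class of Theorem~\ref{thm:lb}, every $c$-pass learner that achieves average error at most $\eps$, with probability at least $2/3$, uses $\Omega(\ell b\,\eps^{-1/c}/c^5)$ bits.
\end{theorem}
\begin{proof}
Follow the proof of Theorem~\ref{thm:lb}, with $s=\lfloor(17\eps)^{-1/c}\rfloor$. Let the first $\lfloor k/2\rfloor$ tasks be uniform on all of Alice's examples, and the rest uniform on all of Bob's. Each player has at most $rs^c$ leaves. By Theorem~\ref{thm:reduction}(ii), the errors on the two distributions add up to at least $1/(4s^c)$. Each distribution accounts for at least a third of the tasks, so the average error is at least $1/(12s^c)>\eps$.
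\end{proof}

\subsection{Two-Player Communication Complexity of Learning}

In two-party distributed PAC learning~\cite{BBFM12,DPSV12}, Alice and Bob hold distributions that are consistent with a common $h^*\in\cH$. They want a classifier with error at most $\eps$ on the even mixture. We consider the version in which the classifier must be determined by the transcript, as when it is to be used by a coordinator who has no data. For this version we obtain matching bounds in terms of the VC dimension.

\begin{theorem}\label{thm:comm}
Let $0<\eps\le0.01$, $d\ge5c^2$ and $b\ge C_0c\log(2d/\eps)$. In the worst case over classes of VC dimension at most $d$ on $b$-bit points, the randomised communication needed to succeed with probability $2/3$ in $2c$ alternating messages is $\tTheta(db\,\eps^{-1/c})$.
\end{theorem}
\begin{proof}
For the upper bound, simulate the learner of Theorem~\ref{thm:ub-vc} with $k=2$, sending its state after each visit. For the lower bound, use the proof of Theorem~\ref{thm:lb-avg} with $k=2$ and $\ell=d$. That proof needs only Theorem~\ref{thm:reduction}, which allows arbitrary protocols whose output depends on the whole transcript. Public coins do not help, since the theorem applies to each fixing of them.
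\end{proof}

\section{Discussion}

It is worth seeing where the exponent $2/c$ of boosting comes from. If each pass produces a hypothesis with weighted error $\rho$, then a majority vote over $c$ of them has error about $\rho^{c/2}$, because it fails as soon as half of them are wrong. Lemma~\ref{lem:decode} needs an example to be cleared in only one pass. This is possible because the learner is accurate on the task that it is currently visiting, and the order of the visits resolves every conflict between two tasks. The lower bound has the same structure. Each pass contains two messages, and so descends two levels of the flag, but only one level of each player's edifice.

Our results fix the exponent of $k/\eps$ for every $c$, but two questions about the other parameters remain. First, for error on every task, the bounds can differ by a factor of up to $\min\{k,\ell\}^{1/c}$ when $\eps>k^{1-c}$. The gap arises because our copies share only their first index, so their hard examples need not fall in a single task. Second, when stated in terms of the VC dimension, our upper bound carries an extra factor of $\min\{k,b\}$. If this factor exceeds $(k/\eps)^{1/c}$, the boosting learner of~\cite{CPP22} remains the better one. We do not know whether $\tO(db\,(k/\eps)^{1/c})$ bits suffice for all classes. We have also made no attempt to optimise the power of $c$, or the running time of our learners.

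\end{document}
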